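\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\tU}{\tilde U}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
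\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\title{On the failure of stochastic homogenization\\ for the dynamics of convex anharmonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Newton's equations for a crystal with smooth, uniformly convex, stationary ergodic interactions. The question is whether well prepared motions follow the homogenized equations of elastodynamics as long as these have a smooth solution. We show that:

(i) the answer is negative in every dimension $d\ge2$, even when the homogenized system is the linear wave equation;

(ii) the answer is positive under an exponential moment condition on the linearized corrector, which always holds if $d=1$;

(iii) no stretched exponential moment can replace the exponential one.
\end{abstract}

\section{Introduction}

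This paper concerns the large scale motion of a crystal whose interaction potential varies at random from cell to cell. A cell $x\in\Z^d$ carries a displacement $u(x)\in\R^m$ and internal coordinates $q(x)\in\R^n$, $n\ge0$, which describe the relative positions of its atoms. We write $y=(u,q)$. The energy of the cell is a uniformly convex function $W_x$ of the local strain
\[
\cD y(x)=\Big(\big(u(x+e)-u(x)\big)_{|e|=1},\ \big(q(x+e)\big)_{|e|\le1}\Big),\qquad e\in\Z^d .
\]
We take the cells $x\in\{0,\dots,L-1\}^d$ with periodic boundary conditions. Newton's equations read
\begin{equation}\label{N}
\ddot y=-\cD^*\big[DW_x(\cD y)\big],
\end{equation}
and conserve the energy per cell
\[
E_L=L^{-d}\sum_x\Big[\frac12|\dot y(x)|^2+W_x(\cD y(x))\Big].
\]
The macroscopic displacement is
\[
U_L(t,X)=L^{-1}u(Lt,\lfloor LX\rfloor),\qquad X\in\T^d=\R^d/\Z^d .
\]
If the crystal stays locally in its ground state, then $U_L$ should approach a solution of the quasilinear hyperbolic system
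\begin{equation}\label{H}
\partial_t^2\tU=\Div D\Wb(\nabla\tU),
\end{equation}
where $\Wb$ is the homogenized energy of the static theory. Accordingly, a sequence of solutions of (\ref{N}) with $L\to\infty$ is called \emph{well prepared} for $\tU$ if, at $t=0$,
\begin{equation}\label{WP}
U_L\to\tU\ \mbox{in }L^2,\qquad \partial_tU_L\to\partial_t\tU\ \mbox{weakly in }L^2,\qquad
E_L\to\int_{\T^d}\Big[\frac12|\partial_t\tU|^2+\Wb(\nabla\tU)\Big]\,{\rm d}X .
\end{equation}

Stationarity and ergodicity are all that the static theory needs, see Dal Maso--Modica \cite{DM} and, for lattices, Alicandro--Cicalese--Gloria \cite{ACG}. The same is true of linear waves, whose homogenization reduces to the static one \cite{BFM}. Disordered harmonic lattices were treated by Bernardin--Huveneers--Olla \cite{BHO}, McGinnis--Wright \cite{MW1} and McGinnis \cite{McG}. For nonlinear interactions, (\ref{H}) was derived for crystals without disorder by E--Ming \cite{EM}, Ortner--Theil \cite{OT} and Braun \cite{Br}, while \cite{MW2} deals with small waves in a special class of random chains. To our knowledge, it has been open whether ergodicity suffices for the nonlinear dynamics.

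\bigskip
Our aim is to answer this question. Ergodicity suffices if $d=1$ and does not suffice if $d\ge2$. A counterexample to stochastic homogenization is known for Hamilton--Jacobi equations (Ziliotto \cite{Zi}), where it rests on the lack of convexity. In our example the energy is uniformly convex and the limit equation has no shocks. What goes wrong is that a slow compression amplifies a vanishing amount of microscopic vibration to a macroscopic amount, in an arbitrarily short time.

The example is built backward in time. First, we design an elastic lattice that magnifies the macroscopic strain by a factor of order $k\log^2k$ on a set $S_k$ of density of order $2^{-k}$. Next, we place oscillators on these sets. As the strain varies, the vibration passes from $S_k$ to $S_{k+1}$ through a $1:2$ resonance and then returns a fixed part of its energy to the mean motion. Thanks to the magnification, the durations of these stages are summable. Finally, we reverse the time. For the positive result we show that every limit of (\ref{N}) is a \emph{dissipative solution} of (\ref{H}), and compare it with $\tU$ by means of the relative energy.

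Several ingredients are borrowed. The magnification uses the radial stretching of Meyers \cite{Me}. The decoupling in Lemma \ref{LX} is a heterogeneous version of the Bitter--Crum principle that centres of dilatation do not interact \cite{Bi}. Exponential growth of energy by slow creation and destruction of symmetries was proposed for quantum systems by Turaev \cite{Tu}. Lemma \ref{LA} is an adiabatic estimate of classical type \cite{AKN}, and the random medium is of Toeplitz type \cite{JK}. The positive part combines the oscillating test functions of Murat--Tartar \cite{MT} with the relative energy method of Dafermos \cite{Da}, in the version where the defect in the equations is controlled by the defect in the energy, as in Feireisl--Rocca--Schimperna--Zarnescu \cite{FRSZ}.

\bigskip
The results are arranged as follows:
\begin{itemize}
\item Section \ref{C} contains the hypotheses and the counterexample, Theorem \ref{TC}.
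\item In Section \ref{D} we describe the limits of arbitrary motions of bounded energy, Theorem \ref{TD}.
\item In Section \ref{R} we prove convergence under the moment condition, Theorem \ref{TR}, and deduce the one-dimensional case, Corollary \ref{C1}.
\end{itemize}

{\bf Notations and conventions:} A dot is the derivative in the microscopic time, and $t$ is the macroscopic time. On the lattice, $\nabla_if(x)=f(x+e_i)-f(x)$, $\bn_if(x)=f(x)-f(x-e_i)$ and $\Delta=\sum_i\nabla_i\bn_i$. The strain $\cD y(x)$ lies in a Euclidean space $\mathcal Z$. For $F\in\R^{m\times d}$ we set $\iota F=((Fe)_{|e|=1},0)\in\mathcal Z$. The stress is the matrix $\iota^*DW_x(\cD y)$, and $\Sigma_L(t,X)$ is its value at time $Lt$ and cell $\lfloor LX\rfloor$. Testing (\ref{N}) with smooth functions of $(t,x/L)$ shows that, if $E_L$ is bounded, then $\Sigma_L$ is bounded in $L^\infty_tL^2_X$ and
\begin{equation}\label{mom}
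\partial_t^2U_L-\Div\Sigma_L\to0\quad\mbox{in the sense of distributions.}
\end{equation}

\section{A crystal that does not homogenize}\label{C}

Throughout the paper the potentials satisfy the following hypotheses, with a constant $\Lambda\ge1$.
\begin{itemize}
\item[{\bf (A1)}] $W_x=W(\tau_x\omega,\cdot)$, where $W$ is measurable and $(\tau_x)_{x\in\Z^d}$ is an ergodic measure preserving action on a probability space $(\Omega,\mathbb P)$.
\item[{\bf (A2)}] $W(\omega,0)=0$, $DW(\omega,0)=0$ and $\Lambda^{-1}\le D^2W\le\Lambda$.
\item[{\bf (A3)}] $W(\omega,\cdot)\in C^3(\mathcal Z)$ and $|D^3W|\le\Lambda$.
\end{itemize}

Let us recall the cell problem. We identify a random variable $\phi$ with the stationary field $\phi(\tau_x\omega)$. Let $\cP$ be the closure in $L^2(\Omega;\mathcal Z)$ of the set of all $\cD\phi$, $\phi\in L^\infty(\Omega;\R^{m+n})$. Then
\[
\Wb(F)=\min\big\{\E\, W(P)\ :\ P\in\iota F+\cP\big\}.
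\]
The minimizer $P_F$ is characterized by $DW(P_F)\perp\cP$, and is a Lipschitz function of $F$ with values in $L^2$. The \emph{linearized corrector} $Q_F$ is the linear map defined by
\[
Q_FB\in\iota B+\cP,\qquad D^2W(P_F)\,Q_FB\perp\cP,\qquad B\in\R^{m\times d}.
\]
By the energy estimate and dominated convergence, the solution of such a linear problem is continuous in $L^2$ when the coefficient converges in probability. Applying this to the difference quotients of $P_F$, we see that $Q_F$ is the derivative of $P_F$. Hence the convex function $\Wb$ is of class $C^2$, and
\begin{equation}\label{DW}
D\Wb(F)=\iota^*\E\,DW(P_F),\qquad D^2\Wb(F)B=\iota^*\E\big[D^2W(P_F)Q_FB\big].
\end{equation}
The rate at which a macroscopic strain can change the local stiffness is measured by
\[
\Theta_F=\sup_{Z\in\mathcal Z,\ |B|\le1}\big|D^3W(Z)[Q_FB,\cdot,\cdot]\big|\le\Lambda|Q_F| .
\]

The main result of the paper is the following.

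\begin{Theorem}\label{TC}
Let $d\ge2$, $m=2$, $n=6$. There exist potentials satisfying {\rm(A1)--(A3)}, with each derivative of order at least two uniformly bounded, a sequence $L_K\to\infty$, and a function $\tU\in C^\infty(\R\times\T^d;\R^2)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\Wb(F)=\frac12|F|^2$, and $\tU$ solves (\ref{H}), that is, $\partial_t^2\tU=\Delta\tU$.
\item[\rm(ii)] For a.a.\ $\omega$ there are solutions of (\ref{N}) with $L=L_K$, well prepared for $\tU$, such that for every $T>0$ no subsequence of $U_L$ converges to $\tU$ in the sense of distributions on $(0,T)\times\T^d$.
\item[\rm(iii)] $\sup_F\E\big[|Q_F|^2\exp(\Theta_F^\alpha)\big]<\infty$ for every $\alpha\in(0,1)$.
\end{itemize}
\end{Theorem}

The proof occupies the remainder of this section. Until its last paragraph we take $d=2$.

\subsection{The potentials}

We use two small absolute constants $\delta,\kappa$ and a large one, $A$. For $k\ge0$ set
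\[
\ell_k=\frac1{(k+2)\log^2(k+2)},\quad s_k=-\sum_{j\ge k}\ell_j,\quad A_k=\frac A{\ell_k},\quad
\rho_k=2^{3+k/16},\quad R_k=\rho_kA_k^{1/\delta}.
\]
Thus $s_k\nearrow0$ and $R_k\le C2^{k/8}$. A family $(S_k)_{k\ge0}$ of subsets of $\Z^2$ is \emph{admissible} if the discs of radius $R_k+2$ centred at the points of $S_k$, $k\ge0$, are pairwise disjoint. We attach potentials to every admissible family, by a rule that commutes with translations.

\subsubsection{The elastic energy}

On the disc of radius $R_k$ around $x_0\in S_k$ put
\[
Y(x)=x_0+\Gamma(x)(x-x_0),\qquad\Gamma(x)=\min\big\{A_k,\ (R_k/|x-x_0|)^\delta\big\}.
\]
Note that $|Y(x)-x|\le R_k$ there. Outside these discs put $Y(x)=x$, $\Gamma=1$. The gradient of $\log\Gamma$ is bounded by $\delta/|x-x_0|$ and vanishes for $|x-x_0|<\rho_k$. Therefore
\begin{equation}\label{qc}
|Y(x+e)-Y(x)-\Gamma(x)e|\le C\delta\,\Gamma(x),\qquad|e|=1 .
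\end{equation}
With the discrete Jacobian $\{f,g\}=\nabla_1f\,\bn_2g-\nabla_2f\,\bn_1g$, define $\gamma=\{Y_1,Y_2\}^{1/2}$ and
\[
\Xi_1(u)=\frac{\{u_1,Y_2\}+\{Y_1,u_2\}}\gamma,\qquad
\Xi_2(u)=\frac{\{u_1,Y_1\}-\{Y_2,u_2\}}\gamma,
\]
\[
W^{\rm el}_x=\frac12|\Xi(u)|^2-\{u_1,u_2\}+\frac14\big(|\bn u_1|^2-|\nabla u_1|^2+|\nabla u_2|^2-|\bn u_2|^2\big).
\]
We have $\gamma=\Gamma(1+O(\delta))$, and $\gamma=A_k$ on $S_k$. Where $Y$ is a dilation, $\Xi$ equals
\[
\Xi^0(u)=(\nabla_1u_1+\bn_2u_2,\ \bn_1u_2-\nabla_2u_1),
\]
and $W^{\rm el}_x$ is the standard harmonic energy $\frac14\sum_{|e|=1}|u(x+e)-u(x)|^2$. By (\ref{qc}), the coefficients of $\Xi$ and $W_x^{\rm el}$ differ from these by $O(\delta)$ everywhere.

\begin{Lemma}\label{LX}
Let the family be stationary ergodic, with $\E|Y(0)|^2<\infty$. Then $\E\gamma^2=1$. Moreover, $\Xi$ is a bijection from the set of strains in $\iota F+\cP$ with $q=0$ onto the set of $h\in L^2(\Omega;\R^2)$ such that
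\begin{equation}\label{con}
\E[\gamma h_1]=F_{11}+F_{22},\qquad\E[\gamma h_2]=F_{21}-F_{12}.
\end{equation}
The minimum of $\E W^{\rm el}$ over these strains is $\frac12|F|^2$. It is attained when $\Xi=\gamma\,(F_{11}+F_{22},\,F_{21}-F_{12})$.
\end{Lemma}

\begin{proof}
Summation by parts gives $\E\{f,g\}=\det(\E\nabla f,\E\nabla g)$ for the components $f,g$ of $u$ and $Y$. This yields $\E\gamma^2=1$, the relations (\ref{con}) for $h=\Xi$, and $\E W^{\rm el}=\frac12\E|\Xi|^2-\det F$.

It suffices to prove bijectivity for $F=0$. In that case $\E|\Xi^0(u)|^2=\E|\nabla u|^2$. A field $h$ orthogonal to the range of $\Xi^0$ satisfies $\bn_1h_1=\bn_2h_2$ and $\nabla_2h_1=-\nabla_1h_2$. It is therefore harmonic, and constant by ergodicity. Thus $\Xi^0$ is an isomorphism onto a closed subspace of codimension two, and so is its small perturbation $\Xi$. This subspace must be the one given by (\ref{con}). The last assertion follows from the Cauchy--Schwarz inequality.
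\end{proof}

The lemma applies in particular to periodic families, $\E$ being the mean over a period. It says that the values $\Xi(x)$ are free variables, apart from two global constraints.

\subsubsection{The oscillators}

We write $q=(z,b^0,b^1)\in\mathbb C^3$. The variable $z$ is an oscillator, and the fields $b^0,b^1$ couple distant oscillators. We first define a potential $V_x(s,q)$ that depends on a parameter $s\in\R$, which will play the role of the macroscopic stress.

The interval $[s_k,s_{k+1}]$ is called the $k$-th \emph{stage}. During this stage we write $b=b^{k\bmod2}$ and $c=b^{(k+1)\bmod2}$. Fix a smooth function $\chi$, equal to $0$ on $(-\infty,0]$, equal to $1$ on $[1,\infty)$, and strictly increasing in between. Put $\chi_j(s)=\chi\big(6(s-s_k)/\ell_k-j\big)$, $j=1,\dots,4$. These functions switch on one after another, and are constant near both ends of the stage. Set
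\begin{gather*}
\mu=1-\frac{\chi_4}2,\qquad I=\frac{1-\chi_2^2}4,\qquad r=\frac{\chi_2}{\sqrt{8\mu}},\qquad\zeta_1=\chi_3,\qquad\zeta_2=1-\chi_1,\\
\kappa_1=\kappa(1-\chi_4),\qquad\kappa_2=\kappa(\chi_1-\chi_4),\qquad\kappa_3=\kappa\chi_4 .
\end{gather*}
The oscillators on $S_k$ will have frequency $\mu$ and amplitude close to $\sqrt I$. Those on $S_{k+1}$ will have frequency $2\mu$ and amplitude close to $r$. Observe that
\begin{equation}\label{par}
\mu(I+2r^2)=\frac14,\qquad\zeta_1I=\zeta_2r=0 .
\end{equation}

The operators $G_b=(-\Delta+25-4\mu^2)^{-1}$ and $G_c=(-\Delta+25-16\mu^2)^{-1}$ have strictly positive, exponentially decaying kernels of total mass at most $1/9$. Define
\begin{gather*}
f_b=\kappa_1I\,1_{S_k}+\kappa_2r^2\,1_{S_{k+1}},\qquad f_c=\kappa_3r^2\,1_{S_{k+1}},\qquad\beta_b=G_bf_b,\qquad\beta_c=G_cf_c,\\
\vartheta=1-4\kappa_1G_b\beta_b\ \mbox{ on }S_k,\qquad
\vartheta=1-\kappa_2G_b\beta_b-4\kappa_3G_c\beta_c\ \mbox{ on }S_{k+1}.
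\end{gather*}
Then $\frac12\le\vartheta\le1$. The intended state of the internal variables is
\[
q_s=(z,b,c)=(z_s,\beta_b,\beta_c),\qquad z_s=\sqrt{\vartheta I}\;1_{S_k}+\sqrt\vartheta\,r\,1_{S_{k+1}}.
\]

Let $\psi\in C_c^\infty([0,\infty))$ equal $1$ on $[0,4]$. Let $p$ be smooth, convex and nondecreasing on $[0,\infty)$, with $p(\lambda)=\lambda^2/4$ on $[0,1]$ and with $p'$ equal to a large constant on $[4,\infty)$. For $s$ in the $k$-th stage and $x\in S_k\cup S_{k+1}$ set
\begin{equation}\label{V}
V_x(s,q)=p(|z|^2)+\frac a2\,\psi(|z|^2)|z|^2+\psi(|q|^2)\,\mathcal C,
\end{equation}
where, on $S_k$,
\[
a=\mu^2-z_s^2+\zeta_1,\qquad\mathcal C=\frac{\kappa_1}\vartheta\big(\beta_b|z|^2-\re\bar bz^2\big),
\]
and, on $S_{k+1}$,
\[
a=4\mu^2-z_s^2+\zeta_2,\qquad
\mathcal C=\frac{\kappa_2}\vartheta\Big(\frac12\beta_b|z|^2-z_s\re\bar bz\Big)+\frac{\kappa_3}\vartheta\big(\beta_c|z|^2-\re\bar cz^2\big).
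\]
A point of $S_{k+1}$ takes part in the stages $k$ and $k+1$. At the end of the former, $2\mu=1$, $r^2=\frac14$, $\kappa_3=\kappa$ and $\kappa_1=\kappa_2=\zeta_2=0$. At the beginning of the latter, $\mu=1$, $I=\frac14$, $\kappa_1=\kappa$ and $\kappa_2=\kappa_3=\zeta_1=0$, and $b,c$ have exchanged their names. Hence the two definitions of $V_x$ and of $q_s$ agree at $s_{k+1}$. Before and after its stages we extend $V_x$ as a constant function of $s$. If $x$ belongs to no $S_k$, we put $V_x=\frac12|z|^2$.

Since $\frac34\le a\le5$, we can choose $p$ so that the Hessian in $z$ of the first two terms of (\ref{V}) is at least $\frac34$. The Hessian in $q$ of the third term is $O(\kappa)$. Moreover, $V_x$ is smooth, it vanishes together with $D_qV_x$ at $q=0$, and
\begin{equation}\label{Vs}
|\partial_s^jD_q^iV_x|\le C_{ij}\,\ell_k^{-j}=C_{ij}\,(\gamma(x)/A)^j\qquad\mbox{for }x\in S_k,\ j\ge1,\ i\ge0 .
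\end{equation}

\subsubsection{The energy of a cell}

We now let each cell read the parameter $s$ from its own strain. Put
\begin{equation}\label{Psi}
\Psi_x(\xi,q)=\max_{s\in\R}\Big[V_x(s,q)-\frac12(\xi-\gamma(x)s)^2\Big].
\end{equation}
By (\ref{Vs}), the second derivative of the bracket with respect to $\gamma s$ lies in $[-\frac32,-\frac12]$. The maximizer $\hat s_x$ is therefore unique and smooth. For any $s$, writing $\mathfrak r_x=\xi-\gamma s+\gamma^{-1}\partial_sV_x(s,q)$, we have
\begin{equation}\label{Leg}
\frac13\mathfrak r_x^2\le\Psi_x+\frac12(\xi-\gamma s)^2-V_x(s,q)\le\mathfrak r_x^2,\qquad
\gamma|\hat s_x-s|\le2|\mathfrak r_x|,\qquad\gamma\,\partial_\xi\Psi_x=\partial_sV_x(\hat s_x,q).
\end{equation}
Implicit differentiation and (\ref{Vs}) show that each derivative of $\Psi_x$ of order at least two is bounded uniformly in $x$, and that $D^2\Psi_x={\rm diag}(0,D_q^2V_x)+O(1/A)$. Finally, we define
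\begin{equation}\label{W}
W_x=W_x^{\rm el}+\Psi_x\big(\Xi_1(u),q(x)\big)+\frac12\sum_{j=0,1}\big(|\nabla b^j|^2+25|b^j|^2\big)
+\frac1{20}\sum_{|e|=1}\big(|q(x+e)|^2-|q(x)|^2\big).
\end{equation}
The last sum does not contribute to the total energy. It only makes $W_x$ uniformly convex in all its arguments. For $\delta$, $\kappa$, $1/A$ small enough, (A2) and (A3) hold with an absolute constant $\Lambda$.

Since $\Psi_x$ and $D\Psi_x$ vanish at $q=0$, the minimizer of Lemma \ref{LX} also solves the cell problem for $W$. Thus, under the hypotheses of that lemma,
\begin{equation}\label{hom}
\Wb(F)=\frac12|F|^2,\qquad P_F=QF,\qquad Q_F=Q,\qquad\Theta_F\le C\sum_kA_k1_{S_k},
\end{equation}
where $Q$ does not depend on $F$ and has no $q$-component. For the last bound, note that $W_x-W_x^{\rm el}$ depends on $u$ only if $x\in\bigcup_k S_k$, and then only through $\Xi_1$, while $\Xi_1(QB)=\gamma\operatorname{tr}B$.

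\subsection{A periodic crystal under slow strain}\label{per}

In this subsection we fix a periodic admissible family with a square period cell $\Pi$. Sums, norms and cardinalities refer to one period. We assume that $S_0\ne\emptyset$, that $|S_{k+1}|=\frac12|S_k|$ for $k<K$, and that $S_k=\emptyset$ for $k>K$. In Steps 1--4, constants may depend on the family.

\subsubsection{Step 1 - reduction to finitely many degrees of freedom}

By Lemma \ref{LX}, there is $u_*=x_1e_1+u_\sharp$, with $u_\sharp$ periodic, such that $\Xi(u_*)=(\gamma,0)$. Let $t$ be $\ep$ times the microscopic time. We look for solutions of (\ref{N}) on the whole of $\Z^2$ in the form
\begin{equation}\label{ans}
y=(tu_*+v,\ q),\qquad v,\ q\ \mbox{periodic},\qquad\sum_xv=0 .
\end{equation}
Again by Lemma \ref{LX}, the map $v\mapsto\eta=\Xi(v)$ is a bijection onto the fields with $\sum\gamma\eta=0$. The potential energy of a period is $\frac12|\Pi|t^2$ plus the potential part of
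\[
H(t,\bw)=\frac12\|\dot v\|^2+\frac12\|\dot q\|^2+\frac12\|\eta\|^2+\sum_x\Psi_x(t\gamma+\eta_1,q)+\mathcal B(q).
\]
Here $\bw=(v,q,\dot v,\dot q)$ and $\mathcal B=\frac12\sum_j(\|\nabla b^j\|^2+25\|b^j\|^2)$. Newton's equations become
\begin{equation}\label{Ham}
\ep\ddt\bw=\mathsf S\nabla H(t,\bw),
\end{equation}
where $\mathsf S$ is the standard symplectic matrix.

\subsubsection{Step 2 - rotating states}

Fix a stage $k<K$. We give the weight $\nu=1$ to $z$ on $S_k$, the weight $2$ to $z$ on $S_{k+1}$ and to $b$, the weight $4$ to $c$, and the weight $0$ to the other oscillators. The rotations $(q,\dot q)\mapsto e^{i\nu\theta}(q,\dot q)$ form an orthogonal group $e^{\theta\mathsf N}$, and
\[
\mathsf N\bw=\mathsf S\nabla J(\b
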